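\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\fr}{\mathrm{FRAC}}

\title{Online Matching with Stochastic Rewards:\\ Narrowing the Gap by Averaging over the Other Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online matching with stochastic rewards, with vanishing probabilities and the linear programming benchmark of Mehta and Panigrahi (FOCS 2012). The best known competitive ratios are $0.572$ for unequal probabilities and $0.576$ for equal probabilities, both due to Huang and Zhang (STOC 2020). The best known hardness is $0.594$. We improve all three bounds in the unweighted problem. We obtain ratio $0.576$ for unequal probabilities and $0.579$ for equal probabilities, and we show that no algorithm beats $1-(1-\frac1e)e^{-(e-2)/(e-1)}<0.584$. We also place the ratio of Stochastic Balance, in its water-filling form, between $0.579$ and $0.581$. The earlier primal dual analysis fixes the random budgets of all offline vertices but one. We average over those budgets too, using a correlation inequality to handle their effect on the rest of the run.
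\end{abstract}

\section{Introduction}

In online bipartite matching, introduced by Karp, Vazirani, and Vazirani~\cite{KVV}, one side of a graph is known in advance. The vertices of the other side arrive one at a time and must be matched on arrival. The standard application is advertising, with advertisers on the offline side and page views on the online side. The optimal competitive ratio is $1-\frac1e$.

\paragraph{Online Matching with Stochastic Rewards.}
An advertiser who pays per click gains nothing from an ad that is ignored. Mehta and Panigrahi~\cite{MP} model this by giving each edge a success probability. A failed match uses up the online vertex and leaves the offline vertex available. For equal and vanishing probabilities, they proved that Stochastic Balance, which picks the available neighbor with the fewest past attempts, is $0.567$-competitive against the natural linear program (LP). They also proved upper bounds of $0.588$ for this algorithm and $0.621$ for all algorithms. Mehta, Waggoner, and Zadimoghaddam~\cite{MWZ} obtained $0.534$ for unequal and vanishing probabilities. Searches for hard instances by machine learning later lowered the general upper bound to $0.597$~\cite{RL} and then $0.594$~\cite{DiMa}.

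\paragraph{Randomized Online Primal Dual.}
The best ratios so far, $0.576$ for equal and $0.572$ for unequal probabilities, are those of Huang and Zhang~\cite{HZ}. They apply the framework of Devanur, Jain, and Kleinberg~\cite{DJK} to a configuration LP. Each offline vertex has a hidden exponential budget. Their analysis fixes all budgets except that of one vertex $u$ and asks what happens when $u$ succeeds early. The online vertices that $u$ would have taken then move to other offline vertices, and may crowd out the set $S$ that the optimum assigns to $u$. With the other budgets fixed, all of the displaced value may be lost by $S$.

\subsection{Our Contributions}

We show that this worst case is not typical of the other budgets. The resulting bounds, together with two new hard instances, are listed in Table~\ref{tab:summary}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
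\begin{tabular}{|c|c|c|}
\hline
& Equal probabilities & Unequal probabilities\\
\hline
Previous ratio & $0.576$~\cite{HZ} & $0.572$~\cite{HZ}\\
\textbf{New ratio} & $\mathbf{0.579}$ (Sec.~\ref{sec:equal}) & $\mathbf{0.576}$ (Sec.~\ref{sec:unequal})\\
\hline
Previous hardness & \multicolumn{2}{c|}{$0.594$~\cite{DiMa} \ ($0.588$ for Stochastic Balance~\cite{MP})}\\
\textbf{New hardness} & \multicolumn{2}{c|}{$\mathbf{0.584}$ \ ($\mathbf{0.581}$ for Stochastic Balance) (Sec.~\ref{sec:hardness})}\\
\hline
\end{tabular}
\caption{Bounds for the unweighted problem with vanishing probabilities. The previous ratios also hold with vertex weights, whereas the new ratios are proved only without them.}
\label{tab:summary}
\end{table}

\paragraph{Averaging over the Other Budgets.}
The remaining budget of a vertex $i\neq u$ is exponentially distributed. A little displaced load is therefore unlikely to exhaust it. The difficulty is that the dual constraint of $u$ depends on the final load of $u$, which in turn depends on the budget of $i$. Fortunately the dependence is monotone: a larger budget for $i$ both protects $S$ and lowers the final load of $u$. Chebyshev's association inequality then lets us average over the budget of $i$ with weights that depend on the future.

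\paragraph{Equal Probabilities.}
Here we round the water-filling form of Stochastic Balance.

\begin{theorem}\label{thm:equal}
If every edge has success probability $p$, there is a randomized online algorithm with competitive ratio at least $0.579/(1+p)$.
\end{theorem}

The proof follows the displaced load one level at a time.
\begin{itemize}
\item \textbf{(Informal) Structural Lemma for Equal Probabilities:} Each unit of displaced load passes each load level at most once, however many vertices it visits.
\end{itemize}

\paragraph{Unequal Probabilities.}
Our main algorithmic result achieves, for unequal probabilities, the ratio previously known only for equal ones.

\begin{theorem}\label{thm:unequal}
If every edge has success probability at most $p$, there is a randomized online algorithm with competitive ratio at least $0.576/(1+p)$.
\end{theorem}

Displaced load can now return to low levels, so we bound the speed at which it can do harm.
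\begin{itemize}
\item \textbf{(Informal) Structural Lemma for Unequal Probabilities:} The expected loss per unit of $S$ is at most a constant times the displaced value still held by other offline vertices. Since $S$ has at most unit mass, it absorbs only a fraction of the value displaced from outside $S$.
\end{itemize}
The rounding in~\cite{HZ} has an additive error that grows with the number of offline vertices. Ours loses a factor $1+p$, whatever the size of the graph.

\paragraph{Hardness.}
Let
\[
\Gamma^*=1-\Big(1-\frac1e\Big)\exp\Big(-\frac{e-2}{e-1}\Big)=0.58384\ldots
\]

\begin{theorem}\label{thm:hard}
As $p\to0$, no randomized online algorithm has a competitive ratio above $\Gamma^*$, even for equal probabilities.
\end{theorem}

\begin{theorem}\label{thm:balance}
As $p\to0$, the water-filling form of Stochastic Balance has competitive ratio below $0.581$, even for equal probabilities.
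\end{theorem}

\paragraph{What Remains Open.}
We do not determine the optimal ratio. We conjecture that it is $\Gamma^*$ for equal probabilities. By Theorem~\ref{thm:balance}, a proof would need an algorithm other than Stochastic Balance. We also do not improve the ratios of~\cite{HZ} for the vertex-weighted problem, since both of our structural lemmas compare offline vertices on a common scale.

\subsection{Related Works}

The closest work is~\cite{HZ}. We use its form of fractional algorithm, its gain splitting, its monotonicity invariant, and its bounds on the total displaced load and value. Stochastic budgets are due to~\cite{MP}. The fractional algorithm descends from water-filling~\cite{KP} and the AdWords algorithm~\cite{MSVV}, and our hard instances begin with the triangular graph of~\cite{KVV}.

Against the LP benchmark, Huang et al.~\cite{HJS} showed that Ranking is $0.572$-competitive for equal probabilities. Other work compares with an offline algorithm that faces the same random outcomes, which is a weaker benchmark. There, Goyal and Udwani~\cite{GU} proved $1-\frac1e$ for decomposable probabilities and $0.596$ for vanishing ones. The latter was raised to $0.611$ when the benchmark must follow the arrival order~\cite{HJS}. Udwani~\cite{Udw} recently beat $\frac12$ for arbitrary probabilities against the adaptive offline benchmark. These ratios do not carry over to the LP benchmark. Albers and Schubert~\cite{AS} study larger capacities.

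\section{Preliminaries}

\subsection{Model}

The offline vertices $U$ are known, and the online vertices $V$ arrive in a fixed unknown order. An arriving vertex $v$ reveals its edges and their probabilities $0<p_{uv}\le p$. The algorithm may match it to one unsuccessful neighbor $u$. Then $u$ becomes successful with probability $p_{uv}$, independently of the past, and the algorithm sees the outcome. The objective is the expected number of successful vertices.

\paragraph{Benchmark.}
As in~\cite{MP,HZ}, we compare with
\[
\opt=\max\Big\{\sum_{u,v}p_{uv}s_{uv}\ :\ \sum_v p_{uv}s_{uv}\le1\ \ \forall u,\quad \sum_u s_{uv}\le1\ \ \forall v,\quad s\ge0\Big\}.
\]

\subsection{The Fractional Algorithm}

In the fractional problem, each $u\in U$ has a load $\ell_u$, initially $0$, and an independent hidden budget $\theta_u$ that is exponential with mean $1$. It becomes successful when its load reaches its budget. By memorylessness, the expected number of successes in any period equals the expected load added in that period. Let $\fr$ be the expected total load at the end.

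The algorithm is specified by an \emph{offer function} $\pi$, which is $1-f$ in the notation of~\cite{HZ}. It is continuous, piecewise smooth and non-increasing. It satisfies $\pi(0)=\Gamma$, the target ratio, and $\pi(z)=1/e$ for $z\ge\ell_1$, where $\ell_1<1$.

Call a pair $(u,z)$ a \emph{slice}, and call it available if $\ell_u\le z<\theta_u$. For an online vertex $v$, the slices of a neighbor $u$ have mass $dz/p_{uv}$ and offer $p_{uv}\pi(z)$. Order these slices by decreasing offer, then by increasing $z$, then by the index of $u$. The $j$-th online vertex is processed during the time interval $(j-1,j]$. It consumes available slices in this order, at unit rate, as long as any remain.

Let $v$ be the vertex processed at time $t$. Let $\gamma_u(t)=\ell_u'(t)/p_{uv}$ be the rate at which it is matched to $u$. Let $\beta(t)$ be the largest offer $p_{uv}\pi(\ell_u(t))$ of an unsuccessful neighbor, or $0$ if there is none. For almost every $t$, every $u$ with $\gamma_u(t)>0$ offers exactly $\beta(t)$, and $\sum_u\gamma_u(t)=1$ if $\beta(t)>0$. Hence
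\begin{equation}\label{eq:beta}
\beta(t)=\sum_u\pi(\ell_u(t))\,\ell_u'(t).
\end{equation}
With equal probabilities the slices are ordered by $z$, whatever $\pi$ is. This is the water-filling form of Stochastic Balance.

\begin{lemma}\label{lem:round}
There is a randomized online algorithm for the original problem with expected objective at least $\fr/(1+p)$.
\end{lemma}

\begin{proof}
We simulate the fractional algorithm. When $v$ arrives, let $g_u$ be the probability, given the simulated history, that $u$ is the first vertex to succeed while $v$ is processed. Let $y_u$ be the fraction of $v$ that $u$ would receive if no vertex succeeded. Then $g_u\le p_{uv}y_u$, so $\sum_u g_u/p_{uv}\le1$.

Match $v$ to $u$ with probability $g_u/p_{uv}$, and leave it unmatched with the remaining probability. If $u$ really succeeds, which has probability $g_u$, sample the simulated step conditioned on $u$ succeeding first. If nothing really succeeds, sample it conditioned on no success. The simulation then has the correct distribution. Every real success is also a simulated one, so all matches are legal.

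A step has a real success exactly when it has at least one simulated success. After the first simulated success, at most $p$ load is added in that step, so at most $p$ further successes are expected.
\end{proof}

\subsection{Randomized Online Primal Dual}

Let $\alpha_u=\int_0^{\ell_u}(1-\pi(z))\,dz$, where $\ell_u$ is the final load. Let $\beta_v$ be the integral of $\beta(t)$ over the interval of $v$. The next lemma is a fractional version of the configuration LP condition of~\cite{HZ}.

\begin{lemma}\label{lem:pd}
Suppose that for every $u$, and all $s_v\in[0,1]$ on the neighbors of $u$ with $r:=\sum_vp_{uv}s_v\le1$, we have $\E[\alpha_u+\sum_vs_v\beta_v]\ge\Gamma r$. Then $\fr\ge\Gamma\cdot\opt$.
\end{lemma}

\begin{proof}
By \eqref{eq:beta}, $\sum_u\alpha_u+\sum_v\beta_v$ is the total load. Apply the hypothesis to an optimal LP solution, sum over $u$, and use $\sum_us_{uv}\le1$.
\end{proof}

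Until Section~\ref{sec:hardness}, we fix $u$ and such a vector $s$. Write $s(t)=s_v$ and $p(t)=p_{uv}$ while $v$ is processed, both being $0$ if $v$ is not a neighbor of $u$. Let \emph{world $\theta$} be the run with $\theta_u=\theta$, and \emph{world $\infty$} the run in which $u$ never succeeds. All worlds share the other budgets $\theta_{-u}$, and superscripts indicate the world. We use the following notation.
\begin{itemize}
\item $\ell$ is the final load of $u$ in world $\infty$, and $q=\pi(\ell)$. Both are functions of $\theta_{-u}$.
\item $t_i(z)$ is the first time at which the load of $i$ reaches $z$ in world $\infty$, and $\sigma(z)=s(t_u(z))$.
\item $\gamma_i(t)$ always refers to world $\infty$.
\item $B^\theta=\sum_vs_v\beta_v^\theta=\int s(t)\beta^\theta(t)\,dt$.
\end{itemize}
Worlds $\theta$ and $\infty$ agree until the load of $u$ would exceed $\theta$. So the final load of $u$ in world $\theta$ is $\min\{\theta,\ell\}$, and
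\begin{equation}\label{eq:alpha}
\E_\theta[\alpha_u]=F(\ell):=\int_0^\ell e^{-z}(1-\pi(z))\,dz .
\end{equation}
For $\ell\ge\ell_1$ we have $F(\ell)+e^{-\ell}(1-\frac1e)=F(\infty)$.

\subsection{Invariants and Association}

The first lemma is due to Huang and Zhang~\cite{HZ}. We include a short proof.

\begin{lemma}\label{lem:mono}
If one budget is lowered, then at every time the load of every other offline vertex weakly increases and $\beta(t)$ weakly decreases.
\end{lemma}

\begin{proof}
We show by induction that the set of available slices shrinks. Let $A\subseteq A'$ be the two sets when $v$ arrives. A slice of $A$ survives the first $\tau$ time units exactly when the available slices ahead of it have mass at least $\tau$. This mass is at least as large in $A'$, so the slice survives there too.
\end{proof}

\begin{lemma}\label{lem:residual}
Fix $i\ne u$, all budgets other than $\theta_u$ and $\theta_i$, and a time $t$. Let $z$ and $z+\delta$ be the loads of $i$ at time $t$ in worlds $\infty$ and $\theta$ when $\theta_i=\infty$. Then $\delta\ge0$. Conditioned on $\theta_i>z$, the residual $R=\theta_i-z$ is exponential with mean $1$, and:
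\begin{enumerate}
\item world $\infty$ up to time $t$, including the rates at time $t$, does not depend on $R$;
\item $\ell_i^\theta(t)=z+\min\{\delta,R\}$, and $i$ is unsuccessful at time $t$ in world $\theta$ exactly when $R>\delta$;
\item $\ell$ is non-increasing in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A run does not depend on $\theta_i$ until $i$ succeeds. This gives the first two items. The third item and $\delta\ge0$ follow from Lemma~\ref{lem:mono}.
\end{proof}

We will use \emph{Chebyshev's association inequality}: if $H$ and $X$ are bounded non-decreasing functions of one real random variable, then $\E[HX]\ge\E[H]\,\E[X]$.

\section{Equal Probabilities}\label{sec:equal}

In this section we rescale time so that each online vertex lasts $p$ time units. Then $\ell_i'=\gamma_i$ and $\int s(t)\,dt=r$. Moreover, $\beta(t)$ is $\pi$ of the least load of an unsuccessful neighbor, so it is either $0$ or at least $1/e$.

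\subsection{Dual Assignment}

Let $\Gamma=0.579$ and
\[
\pi(z)=\max\{0.158+0.421e^{-z},\,1/e\},
\]
so that $\ell_1=0.6960\ldots$ Let $\kappa=\pi-\pi'$. It equals $0.158+0.842e^{-z}$ before $\ell_1$ and $1/e$ afterwards, so it is non-increasing. Set $\eta=0.061$ and
\begin{align*}
J(\ell)&=\int_0^\ell\kappa(z)\,\one[\pi(z)-\pi(\ell)<\eta]\,dz,\\
D(\ell)&=\int_0^\ell\max\big\{\pi(\ell)-e^{-z}\pi(z),\ (1-e^{-z})J(\ell)\big\}\,dz .
\end{align*}
The following facts about $\pi$ are proved in Section~\ref{sec:equal-num}.

\begin{lemma}\label{lem:equal-num}
\begin{enumerate}
\item If $\pi(z)\ge 1/e+\eta$, then $\kappa(z)(z-1+e^{-z})\le\eta$.
\item $J(\ell)\le0.163+(\ell-\ell_1)^+/e$. In particular, $J(\ell)\le0.275<1/e$ for $\ell\le1$.
\item $F(\infty)\ge\Gamma$.
\item $F(\ell)+\pi(\ell)-D(\ell)\ge\Gamma$ for $0\le\ell\le1$.
\end{enumerate}
\end{lemma}

\subsection{Randomized Primal Dual Analysis}

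If $i\neq u$ reaches load $z$ in world $\infty$, let $c_i(z)=\ell_i^\theta(t_i(z))-z\ge0$ be its extra load in world $\theta$ at that moment. Otherwise let $c_i(z)=0$. The structural lemma, proved in Section~\ref{sec:equal-struct}, bounds the sum of these quantities even though they are measured at different times.

\begin{lemma}\label{lem:flux}
For all budgets and all $z\le\ell$,
\[
\sum_{i\ne u}c_i(z)\le\int_0^z\one[z'>\theta]\;\one\big[\beta^\theta(t_u(z'))>0\big]\,dz' .
\]
\end{lemma}

\paragraph{Contribution from the Online Vertices.}
We treat large and small final loads separately. The first case is the argument of~\cite{HZ}.

\begin{lemma}\label{lem:equal-large}
If $\ell>1$, then $\E_\theta[B^\theta]\ge e^{-\ell}(1-\frac1e)-(1-r)\Gamma$.
\end{lemma}

\begin{proof}
The total load of a world is the measure of the times with $\beta>0$. By Lemma~\ref{lem:mono}, the times with $\beta^\theta=0<\beta^\infty$ therefore have measure at most $(\ell-\theta)^+$. Since $\beta^\infty>0$ wherever $s>0$, we get $B^\theta\ge\frac1e(r-(\ell-\theta)^+)$. Integrating this over $\theta\ge\ell-1$, and using $B^\theta\ge0$ for smaller $\theta$, gives $\frac1e(re^{1-\ell}-e^{-\ell})$. This is at least the stated bound.
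\end{proof}

\begin{lemma}\label{lem:equal-small}
$\E\big[\one[\ell\le1]\,B^\theta\big]\ge\E\big[\one[\ell\le1]\,(qr-D(\ell))\big]$.
\end{lemma}

\begin{proof}
Let $\sigma_i(z)=s(t_i(z))$ if $i$ reaches $z$ in world $\infty$, and $0$ otherwise. If $\sigma_i(z)>0$, then $u$ is a neighbor of the online vertex that raises $i$ to load $z$. In that case $u$ has load at least $z$, so $z\le\ell$. Let $e_i(z)$ be $\pi(z)$ minus the offer of $i$ in world $\theta$ at time $t_i(z)$, where a successful vertex offers $0$. Then $\beta^\theta(t_i(z))\ge\pi(z)-e_i(z)$.

Wherever $s>0$, the rates $\gamma$ sum to $1$. Splitting $\int s\beta^\theta$ according to these rates gives
\begin{equation}\label{eq:split}
B^\theta\ge qr+\int_0^\ell\sigma(z)\big(\beta^\theta(t_u(z))-q\big)\,dz+\sum_{i\ne u}\int_0^\ell\sigma_i(z)\big(\pi(z)-q-e_i(z)\big)\,dz .
\end{equation}

\emph{One neighbor at one level.}
Fix $i$, $z$, and the budgets other than $\theta_u$ and $\theta_i$. Suppose $\sigma_i(z)>0$ when $\theta_i=\infty$. Apply Lemma~\ref{lem:residual} at the corresponding time $t_i(z)$, conditioning on $\theta_i>z$. Then
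\[
e_i(z)=\pi(z)-\one[R>\delta]\,\pi(z+\delta)\qquad\text{and}\qquad c_i(z)=\min\{\delta,R\},
\]
where $\delta$ depends on $\theta$ but not on $R$. The first is non-increasing in $R$ and the second is non-decreasing. Moreover,
\[
\E_R[e_i(z)]=\int_0^\delta e^{-w}\kappa(z+w)\,dw\le\kappa(z)\,\E_R[c_i(z)].
\]
Lemma~\ref{lem:flux}, applied with $\theta_i=\infty$, gives $\delta\le(z-\theta)^+$. So $\bar e:=\E_{\theta,R}[e_i(z)]$ satisfies both
\[
\bar e\le\kappa(z)\,\E_{\theta,R}[c_i(z)]\qquad\text{and}\qquad\bar e\le\kappa(z)(z-1+e^{-z}).
\]

Let $H_0=\one[\ell\le1]$ and $H=H_0\cdot\one[\pi(z)-q<\eta]$. Both are non-decreasing in $R$ and do not depend on $\theta$. We always have $\pi(z)-q\ge0$. If $\pi(z)-q\ge\eta$, then $\pi(z)-q\ge\bar e$ by Lemma~\ref{lem:equal-num}(1). Using association in the first and last steps,
\[
\E\big[H_0(\pi(z)-q-e_i(z))\big]\ge\E\big[H_0(\pi(z)-q-\bar e)\big]\ge-\bar e\,\E[H]\ge-\kappa(z)\,\E[H\,c_i(z)].
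\]

\emph{Summing up.}
Multiply by $\sigma_i(z)\le1$, remove the conditioning, sum over $i$, and integrate over $z$. By Lemma~\ref{lem:flux}, the last term of \eqref{eq:split}, multiplied by $H_0$, has expectation at least
\[
-\E\Big[H_0\,J(\ell)\int_0^\ell\one[z>\theta]\,\one[\beta^\theta(t_u(z))>0]\,dz\Big].
\]
We combine this with the middle term of \eqref{eq:split}, level by level. For $z<\theta$ we have $\beta^\theta(t_u(z))=\pi(z)$. For $z>\theta$, the value $\beta^\theta(t_u(z))$ is either $0$ or at least $1/e\ge J(\ell)$, so
\[
\sigma(z)\beta^\theta(t_u(z))-J(\ell)\,\one[\beta^\theta(t_u(z))>0]\ge-(1-\sigma(z))J(\ell).
\]
After averaging over $\theta$, level $z$ thus contributes at least
\[
-\sigma(z)\big(q-e^{-z}\pi(z)\big)-(1-\sigma(z))(1-e^{-z})J(\ell).
\]
The integral of this expression is at least $-D(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Add \eqref{eq:alpha} to Lemmas~\ref{lem:equal-large} and~\ref{lem:equal-small}. Outcomes with $\ell>1$ contribute at least $F(\infty)-(1-r)\Gamma$. Since $q\le\Gamma$, outcomes with $\ell\le1$ contribute at least $F(\ell)+q-D(\ell)-(1-r)\Gamma$. Both are at least $\Gamma r$ by Lemma~\ref{lem:equal-num}. Now apply Lemmas~\ref{lem:pd} and~\ref{lem:round}.
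\end{proof}

\subsection{Structural Lemma for Equal Probabilities}\label{sec:equal-struct}

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
Let $T$ be the set of times at which, in world $\infty$, the current online vertex has an unsuccessful neighbor of load less than $z$. For $i\ne u$, let $\tau_i$ be the first time at which $i$ reaches load $z$ or succeeds in world $\infty$. If neither happens, let $\tau_i$ be the end of the run. In world $\infty$, the load added during $T$ is exactly the load below level $z$. Since $u$ reaches $z$,
\[
|T|=z+\sum_{i\ne u}\ell_i^\infty(\tau_i).
\]

Every time before $\tau_i$ at which $i$ is a neighbor of the current online vertex lies in $T$. So in world $\theta$, the whole load $\ell_i^\theta(\tau_i)$ is added during $T$. The first $\min\{\theta,z\}$ units of the load of $u$ are also added during $T$. With $T_0=\{t\in T:\beta^\theta(t)=0\}$, this gives
\[
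\min\{\theta,z\}+\sum_{i\ne u}\ell_i^\theta(\tau_i)\le|T|-|T_0|.
\]

Subtract the two displays. Each difference $\ell_i^\theta(\tau_i)-\ell_i^\infty(\tau_i)$ is nonnegative by Lemma~\ref{lem:mono}, and equals $c_i(z)$ if $i$ reaches $z$. Hence $\sum_ic_i(z)\le(z-\theta)^+-|T_0|$. Finally, the load of $u$ grows at rate at most $1$. So $|T_0|$ is at least the measure of the levels $z'\in(\theta,z)$ with $\beta^\theta(t_u(z'))=0$.
\end{proof}

\subsection{Verifying the Inequalities}\label{sec:equal-num}

\begin{proof}[Proof of Lemma~\ref{lem:equal-num}]
(1) The hypothesis implies $z<0.441$. On this range the function $\kappa(z)(z-1+e^{-z})$ is increasing, because $-\kappa'\le\kappa$ and $z-1+e^{-z}\le1-e^{-z}$. Its value at $0.441$ is below $0.0591$.

(2) Put $y=e^{-z}$ and $y_1=e^{-\ell_1}$. Below $\ell_1$, the levels counted by $J$ form an interval of $y$ inside $[y_1,1]$, of length at most $\eta/0.421$. The density of $\kappa\,dz$ with respect to $y$ is $0.158/y+0.842$, which is decreasing. These levels therefore contribute at most
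\[
0.158\ln\Big(1+\frac{\eta}{0.421\,y_1}\Big)+2\eta<0.163.
\]
The levels above $\ell_1$ contribute $(\ell-\ell_1)^+/e$.

(3) We have $F(\infty)=1-\frac1e-(0.579-\frac1e)^2/0.842>0.5791$.

(4) Let $\bar J$ be the bound in (2), and write $x=1-e^{-\ell}$ and $q=\pi(\ell)$. Since $F(\ell)=x-\int_0^\ell e^{-z}\pi(z)\,dz$,
\[
F(\ell)+q-D(\ell)\ge G(\ell):=x+(1-\ell)q-\int_0^\ell\big(e^{-z}\pi(z)+(1-e^{-z})\bar J-q\big)^+dz.
\]

Suppose $\ell\le\ell_1$. The expression inside the positive part is $0.421(e^{-2z}-e^{-\ell})+0.005(1-e^{-z})$. So the integral is at most $0.2105(x-\ell e^{-\ell})+0.005(\ell-x)$, and
\[
G(\ell)-\Gamma\ge0.3735\,(1-e^{-\ell})-0.163\,\ell-0.2105\,\ell e^{-\ell}.
\]
The right side vanishes at $0$ and has derivative $e^{-\ell}\big(0.2105\,\ell-0.163(e^\ell-1)\big)$. It therefore first increases and then decreases. At $\ell=0.7>\ell_1$ it exceeds $0.0007$, so it is nonnegative on $[0,\ell_1]$.

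Suppose $\ell_1\le\ell\le1$, so that $q=1/e$ and $\bar J\le0.275$. The function $e^{-z}\pi(z)+(1-e^{-z})\bar J$ is decreasing in $z$, and is below $0.359$ at $z=\frac12$. So only $z\le\frac12$ contributes to the integral. Using $\int_0^{1/2}(1-e^{-z})\,dz<0.107$,
\[
G(\ell)-G(\ell_1)\ge(e^{-\ell_1}-e^{-\ell})-\frac{1.107}{e}(\ell-\ell_1)\ge(\ell-\ell_1)\Big(e^{-0.85}-\frac{1.107}e\Big)\ge0.\qedhere
\]
\end{proof}

\section{Unequal Probabilities}\label{sec:unequal}

We return to the original time scale, in which each online vertex lasts one time unit.

\subsection{Algorithm}

Let $\Gamma=0.576$ and $K=3.7$. We run the fractional algorithm with
\[
\pi(z)=\max\{P(1-e^{-z}),\,1/e\},\qquad P(x)=0.576-0.424x+0.072x^2+0.06x^3 .
\]
The polynomial $P$ is decreasing and convex on $[0,1]$. It crosses $1/e$ at a point $x_1\in(0.57,0.575)$, so $\ell_1=-\ln(1-x_1)<1$.

The analysis uses the function
\[
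\lambda(w)=\begin{cases}1-e^{-w}&0\le w\le1,\\ 1-(1-\ln w)/e&1\le w\le e.\end{cases}
\]
It is continuously differentiable, increasing and concave, with values in $[0,1]$. It has two further properties:
\begin{equation}\label{eq:lambda}
\lambda'(w)\ge1-\lambda(w),\qquad\text{and}\qquad w\lambda'(w)\text{ is non-decreasing}.
\end{equation}
For $w\ge1$, the first is the inequality $w(1-\ln w)\le1$. Note that $Kq\le K\Gamma<e$. The tangent to $\lambda$ at $w=1.5$ gives
\begin{equation}\label{eq:Lambda}
\lambda(Kq)\le0.4135+0.2453\,Kq\le\Lambda(q):=0.42+0.9q .
\end{equation}
With $q=\pi(\ell)$ and $a=(\ell-1)^+$, define
\[
G(\ell)=F(\ell)+qe^{-a}-\int_a^\ell\max\big\{qe^{-a}-e^{-z}\pi(z),\ \Lambda(q)\,\pi(z)(e^{-a}-e^{-z})\big\}\,dz .
\]
The following is proved in Section~\ref{sec:unequal-num}.

\begin{lemma}\label{lem:unequal-num}
We have $\pi-\pi'\le K\pi^2$ wherever $\pi$ is differentiable, and $G(\ell)\ge\Gamma$ for all $\ell\ge0$.
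\end{lemma}

\subsection{Invariants}

For $i\neq u$, define the \emph{displaced value} held by $i$, and the total displaced value, by
\[
C_i(t)=\int_{\ell_i^\infty(t)}^{\ell_i^\theta(t)}\pi(z)\,dz\ge0,\qquad C(t)=\sum_{i\ne u}C_i(t).
\]
Let $d(t)=\gamma_u(t)\beta^\infty(t)\,\one[\ell_u^\infty(t)>\theta]$ be the rate at which value is displaced from $u$. Subtracting \eqref{eq:beta} for the two worlds gives the conservation law behind the analysis of~\cite{HZ}:
\begin{equation}\label{eq:conserve}
C'(t)=d(t)-\big(\beta^\infty(t)-\beta^\theta(t)\big).
\end{equation}

When $\gamma_i(t)>0$, let $\rho_i(t)\in[0,1]$ be the offer of $i$ in world $\theta$ divided by its offer in world $\infty$. A successful vertex again offers $0$. Then $\beta^\theta(t)\ge\rho_i(t)\beta^\infty(t)$. The next lemma says that, on average, an offer can drop only in proportion to the displaced value.

\begin{lemma}\label{lem:exposure}
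Fix $\theta$, $i\neq u$, and a time $t$. Let $H$ be a bounded, nonnegative, non-increasing function of $\ell$. Then
\[
\E_{\theta_{-u}}\Big[H(\ell)\,\gamma_i(t)\big(KC_i(t)-(1-\rho_i(t))\big)\Big]\ge0 .
\]
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:residual}. If $\theta_i\le z$, then $\gamma_i(t)=0$ for almost every $t$, which is all we need. Conditioned on $\theta_i>z$, the rate $\gamma_i(t)$ is a constant, and
\[
C_i=\int_0^{\min\{\delta,R\}}\pi(z+w)\,dw,\qquad\rho_i=\one[R>\delta]\,\frac{\pi(z+\delta)}{\pi(z)}.
\]
By Lemma~\ref{lem:unequal-num} and $\pi(z+w)\le\pi(z)$,
\[
\E_R[1-\rho_i]=\int_0^\delta e^{-w}\,\frac{(\pi-\pi')(z+w)}{\pi(z)}\,dw\le K\int_0^\delta e^{-w}\pi(z+w)\,dw=K\,\E_R[C_i].
\]
So $KC_i-(1-\rho_i)$ has nonnegative mean. Both it and $H(\ell)$ are non-decreasing in $R$, and association finishes the proof.
\end{proof}

\subsection{Structural Lemma for Unequal Probabilities}

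\begin{lemma}\label{lem:structural}
For every $\theta$ there is a random variable $Z^\theta$ with $\E_{\theta_{-u}}\big[\one[\ell\le\theta+1]\,Z^\theta\big]\ge0$ such that
\[
B^\theta\ge qr+\int_0^\ell\sigma(z)\big(\pi(z)\one[z<\theta]-q\big)\,dz-\Lambda(q)\int_0^\ell(1-\sigma(z))\,\pi(z)\one[z>\theta]\,dz+Z^\theta .
\]
\end{lemma}

With $Z^\theta=0$ and $1$ in place of $\Lambda(q)$, this would follow from \eqref{eq:conserve} alone. The gain lies in having $\Lambda(q)<1$.

\begin{proof}
Let $r(t)=\int_t^\infty s(t')p(t')\,dt'$ be the remaining mass, which is not random. Define
\[
L(t)=\lambda(Kq\,r(t)),\qquad h(t)=q\,\lambda'(Kq\,r(t)).
\]
We omit the argument $t$, so that $p$ means $p(t)$ in this proof. We have $L'=-Ksph$ and $0\le L\le\Lambda(q)$. By \eqref{eq:lambda}, we also have $h\ge q(1-L)$, and $h$ is non-decreasing in $q$. Put
\[
Z^\theta=\int sph\sum_{i\ne u}\gamma_i\big(KC_i-(1-\rho_i)\big)\,dt .
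\]
For each $t$, the weight $h(t)\one[\ell\le\theta+1]$ is non-increasing in $\ell$. So Lemma~\ref{lem:exposure} gives the required expectation.

The rest of the proof is for fixed budgets. By \eqref{eq:conserve}, together with $\beta^\infty\ge\beta^\theta$ and $s\le1$,
\begin{equation}\label{eq:drift}
s\beta^\theta-(LC)'\ge s\big(L\beta^\infty+(1-L)\beta^\theta\big)-Ld+KsphC .
\end{equation}
Consider a time with $s>0$. Then $\gamma_u+\sum_{i\neq u}\gamma_i=1$ and $\beta^\infty\ge pq$. For each $i\neq u$ with $\gamma_i>0$,
\[
L\beta^\infty+(1-L)\beta^\theta\ge\beta^\infty\big(1-(1-L)(1-\rho_i)\big)\ge pq-ph(1-\rho_i).
\]
For $u$ itself, we have $\beta^\theta=\beta^\infty$ while $\ell_u^\infty(t)\le\theta$, and $\beta^\theta\ge0$ afterwards. Hence
\[
\gamma_u\big(L\beta^\infty+(1-L)\beta^\theta\big)\ge\gamma_u\beta^\infty\one[\ell_u^\infty(t)\le\theta]+Ld .
\]
Insert these bounds into \eqref{eq:drift}, and use $C\ge\sum_i\gamma_iC_i$. For almost every $t$,
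\[
s\beta^\theta-(LC)'\ge spq(1-\gamma_u)+s\gamma_u\beta^\infty\one[\ell_u^\infty(t)\le\theta]-(1-s)Ld+sph\sum_{i\neq u}\gamma_i\big(KC_i-(1-\rho_i)\big).
\]

Now integrate over time. The product $LC$ vanishes at the start and at the end. With $z=\ell_u^\infty(t)$, we have $p\gamma_u\,dt=dz$ and $\gamma_u\beta^\infty\,dt=\pi(z)\,dz$. This change of variables and $L\le\Lambda(q)$ give the lemma.
\end{proof}

\subsection{Randomized Online Primal Dual Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
Use Lemma~\ref{lem:structural} for $\theta\ge a=(\ell-1)^+$, and $B^\theta\ge0$ for $\theta<a$. The total contribution of $Z^\theta$ has nonnegative expectation, so we drop it. Average the other terms against $e^{-\theta}d\theta$ on $[a,\infty)$.

The term $qr$ contributes $qre^{-a}$. A level $z<a$ contributes $\sigma(z)e^{-a}(\pi(z)-q)\ge0$. A level $z\in[a,\ell]$ contributes
\[
-\sigma(z)\big(qe^{-a}-e^{-z}\pi(z)\big)-(1-\sigma(z))\,\Lambda(q)\,\pi(z)(e^{-a}-e^{-z}).
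\]
Adding \eqref{eq:alpha} and using $qe^{-a}\le\Gamma$, we obtain
\[
\E\Big[\alpha_u+\sum_vs_v\beta_v\Big]\ge\E[G(\ell)]-(1-r)\Gamma\ge\Gamma r ,
\]
where the last step is Lemma~\ref{lem:unequal-num}. Lemmas~\ref{lem:pd} and~\ref{lem:round} complete the proof.
\end{proof}

\subsection{Verifying the Inequalities}\label{sec:unequal-num}

\begin{proof}[Proof of Lemma~\ref{lem:unequal-num}]
\emph{The slope condition.}
On the flat part of $\pi$ the condition reads $K\ge e$. Elsewhere, put $x=1-e^{-z}\le0.575$. Then $\pi-\pi'=1-0.992x+0.036x^2+0.24x^3$. Expanding $P^2$ and dropping its positive terms of degrees five and six,
\[
K\pi^2-(\pi-\pi')\ge0.227-0.816x+0.936x^2-0.211x^3-0.170x^4\ge0.227-0.816x+0.758x^2 .
\]
The last quadratic has negative discriminant, so it is positive.

\medskip\noindent\emph{Case 1: $\ell\le\ell_1$.}
Put $x=1-e^{-\ell}$, $q=P(x)$, and $\mu=1-\Lambda(q)=0.58-0.9q$. Since $q\ge1/e$, we have $\mu\le0.249$ and $\mu q\le0.0916$. Substitute $w=1-e^{-z}$. The integral in $G$ becomes
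\[
\Lambda(q)\,I(x)+\int_0^x\frac{\big(q-P(w)(1-\mu w)\big)^+}{1-w}\,dw,\qquad\text{where}\quad I(x)=\int_0^x\frac{wP(w)}{1-w}\,dw .
\]
The expression inside the positive part equals $\mu qx$ at $w=x$. Its derivative on $[0,x]$ is $|P'(w)|(1-\mu w)+\mu P(w)$. This is at least $0.24+\mu q$, because $|P'|\ge0.281$ on $[0,0.575]$. The second integral is therefore at most
\[
\frac{(\mu qx)^2}{2(0.24+\mu q)(1-x)}\le\frac{0.013\,x^2}{1-x}.
\]
Also, $F(\ell)+q-\Gamma=0.284x^2+0.036x^3-0.015x^4$. Hence $G(\ell)-\Gamma\ge Q(x)$, where
\[
Q(x)=0.284x^2+0.036x^3-0.015x^4-\Lambda(P(x))\,I(x)-\frac{0.013\,x^2}{1-x}.
\]

The two factors in the product have the expansions
\begin{align*}
\Lambda(P(x))&=0.9384-0.3816x+0.0648x^2+0.054x^3,\\
I(x)&=0.288x^2+\frac{0.152}{3}x^3+0.056x^4+0.284\sum_{k\ge5}\frac{x^k}{k}.
\end{align*}
From degree four on, each coefficient of $I$ is at least $\frac56$ of the previous one. So the product has positive coefficients in all degrees $k\ge4$. Computing the two lower degrees,
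\[
Q(x)=0.0007408\,x^2+0.0853552\,x^3-\sum_{k\ge4}b_kx^k\qquad\text{with all }b_k>0.
\]
Thus $Q(x)/x^3$ is decreasing, and it suffices to check $x=0.575$. There $I(x)<0.11798$ and $\Lambda(P(x))<0.75068$, so
\[
Q(0.575)>0.09910-0.08857-0.01012>0 .
\]

\medskip\noindent\emph{Case 2: $\ell_1\le\ell\le1$.}
Here $q=1/e$ is constant, and $G'(\ell)=e^{-\ell}(1-q)-q(1-e^{-\ell})=e^{-\ell}-1/e\ge0$.

\medskip\noindent\emph{Case 3: $\ell>1$.}
Again $q=1/e$, and $\Lambda:=\Lambda(q)<0.752$. Subtracting $q(e^{-a}-e^{-z})$ from both arguments of the maximum gives
\[
G(\ell)=F(\infty)-\int_a^\ell M(z)\,dz,\qquad M(z)=\max\big\{-e^{-z}(\pi(z)-q),\ (\Lambda\pi(z)-q)(e^{-a}-e^{-z})\big\}.
\]
First,
\[
1-F(\infty)=\int_0^1\max\{P(x),1/e\}\,dx\le\int_0^{0.575}P(x)\,dx+\frac{0.425}{e}+10^{-5}<0.4237 .
\]
So $F(\infty)>\Gamma$, and it remains to show that $\int_a^\ell M\le0$.

Write $x=1-e^{-z}$. If $x\ge0.22$, and in particular if $z\ge0.25$, then $\Lambda\pi(z)<q$ and $M(z)\le0$. We may therefore assume $a<0.25$. If $x\le0.22$, then $P(x)\le0.576-0.4x$, so $M(z)\le(0.066-0.3x)x<0.004$. These levels contribute less than $0.001$.

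For $z\in[0.5,0.7]\subset[a,\ell]$, we have $0.388<\pi(z)<0.426$, $e^{-z}>0.496$, and $e^{-a}-e^{-z}>0.172$. Hence $M(z)<-0.008$ there, and these levels contribute less than $-0.0016$. The total is negative.
\end{proof}

\section{Hardness}\label{sec:hardness}

A \emph{batch of mass $m$} is a sequence of $m/p$ online vertices with the same neighbors, where every edge has probability $p$. A batch is \emph{private} if it has only one neighbor. We take $1/p$ to be an integer.

\subsection{Arbitrary Algorithms}

The instance starts as a triangular graph and then switches to private batches.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Label $n$ offline vertices $u_1,\dots,u_n$ in a uniformly random hidden order, and fix $k<n$. For $j=1,\dots,k$, a batch of mass $1$ arrives that is adjacent to $u_j,\dots,u_n$. Then each of the \emph{final} vertices $u_{k+1},\dots,u_n$ receives a private batch of mass $1$. Assigning the $j$-th batch to $u_j$ shows that $\opt=n$.

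Fix any algorithm. For $j\le k$, let $N_j\le1$ be its expected number of successes in batch $j$. Given everything that it has seen by the end of this batch, the order of the $n-j+1$ neighbors is still uniform. So the expected number of final vertices that succeed in batch $j$ is $N_j\frac{n-k}{n-j+1}$. A final vertex that is still unsuccessful after batch $k$ later succeeds with probability at most $c=1-(1-p)^{1/p}$. The expected objective is therefore at most
\[
\sum_{j\le k}N_j+c\,(n-k)\Big(1-\sum_{j\le k}\frac{N_j}{n-j+1}\Big)\le k+c\,(n-k)\Big(1-\sum_{j\le k}\frac1{n-j+1}\Big).
\]
The inequality holds because each $N_j$ has a nonnegative coefficient on the left.

Take $k=\lfloor(1-e^{-x})n\rfloor$ with $x=\frac{e-2}{e-1}$. As $n\to\infty$ and $p\to0$, the bound divided by $n$ tends to
\[
1-e^{-x}+\Big(1-\frac1e\Big)e^{-x}(1-x)=\Gamma^* .
\]
Some fixed order is at least as bad for the algorithm as the random one.
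\end{proof}

For $(n,k)=(7,2)$ and $(10,3)$, the same formula gives about $0.5975$ and $0.5938$. These values are close to the bounds found by search in~\cite{RL,DiMa}, though we have not compared the instances.

\subsection{Stochastic Balance}

Stochastic Balance avoids a vertex with a high load even if that load came from a private batch. The next instance exploits this.

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
Let $y=5/6$ and $b=0.45$. Fix $k$ and put $b_j=jb/k$. Partition $n$ offline vertices into groups $A_1,\dots,A_k$, $R_1,\dots,R_k$, and $W$. The sizes are proportional to $n$ and are determined as follows. Each $A_j$ is a $\frac{1-y}{k}$ fraction of the vertices outside $A_1,\dots,A_{j-1}$, and
\[
(1-b_j)|R_j|=y\,(e^{-b_{j-1}}-e^{-b_j})\,|W| .
\]
The arrivals come in four phases.
\begin{enumerate}
\item For $j=1,\dots,k$, a batch of mass $|A_j|$ is adjacent to all vertices outside $A_1,\dots,A_{j-1}$.
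\item Each vertex of each $R_j$ gets a private batch of mass $b_j$.
\item For $j=1,\dots,k$, a batch of mass $(1-b_j)|R_j|$ is adjacent to $R_j\cup W$.
\item Each vertex of $W$ gets a private batch of mass $1$.
\end{enumerate}
Every offline vertex can be assigned mass $1$, so $\opt=n$. Rounding the masses to multiples of $p$ has a vanishing effect as $p\to0$.

By the uniform law of large numbers, with probability tending to $1$, raising a group $X$ from level $z$ to level $z'$ takes mass $|X|(e^{-z}-e^{-z'})+o(n)$. This holds simultaneously for all groups and levels. The level of a group here is the common load of its unsuccessful vertices. So, up to $o(1)$ in the levels, the run proceeds as follows.

Each batch of phase 1 makes a further $\frac{1-y}k$ fraction of its neighbors successful. Hence phase 1 leaves $W$ and every $R_j$ at level $z_0=-\ln y$. Phase 2 lifts $R_j$ to level $z_0+b_j$. The $j$-th batch of phase 3 lifts $W$ to level $z_0+b_j$, and so it gives $R_j$ only $o(n)$ load.

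Let $n\to\infty$ and then $k\to\infty$, and write $I_m=\int_0^be^{-mw}/(1-w)\,dw$. The groups $A_j$ make up a $1-e^{-1/6}$ fraction of the vertices, and phase 1 gains their total size. The remaining vertices number $(1+yI_1)|W|$. Phase 2 gains $y^2(I_1-I_2)|W|$, and phases 3 and 4 together gain $y(1-e^{-b-1})|W|$. The ratio therefore tends to
\[
1-e^{-1/6}\Big(1-\frac{y(1-e^{-1.45})+y^2(I_1-I_2)}{1+yI_1}\Big).
\]
Integrating the power series gives $I_1\approx0.47082$ and $I_2\approx0.37716$, each to within $10^{-5}$. The limit is less than $0.5809$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
S.~Albers and S.~Schubert.
Online $b$-matching with stochastic rewards.
arXiv:2411.16947, 2024.

\bibitem{DJK}
N.~R. Devanur, K.~Jain, and R.~D. Kleinberg.
Randomized primal-dual analysis of RANKING for online bipartite matching.
In \emph{SODA}, 2013.

\bibitem{GU}
V.~Goyal and R.~Udwani.
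Online matching with stochastic rewards: Optimal competitive ratio via path-based formulation.
\emph{Operations Research}, 71(2):563--580, 2023.

\bibitem{HJS}
Z.~Huang, H.~Jiang, A.~Shen, J.~Song, Z.~Wu, and Q.~Zhang.
Online matching with stochastic rewards: Advanced analyses using configuration linear programs.
In \emph{WINE}, 2023. arXiv:2309.10289.

\bibitem{HZ}
Z.~Huang and Q.~Zhang.
Online primal dual meets online matching with stochastic rewards: Configuration LP to the rescue.
In \emph{STOC}, 2020. arXiv:2002.01802.

\bibitem{KP}
B.~Kalyanasundaram and K.~R. Pruhs.
An optimal deterministic algorithm for online $b$-matching.
\emph{Theoretical Computer Science}, 233:319--325, 2000.

\bibitem{KVV}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, 1990.

\bibitem{MP}
A.~Mehta and D.~Panigrahi.
Online matching with stochastic rewards.
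In \emph{FOCS}, 2012.

\bibitem{MSVV}
A.~Mehta, A.~Saberi, U.~Vazirani, and V.~Vazirani.
AdWords and generalized online matching.
\emph{Journal of the ACM}, 54(5), 2007.

\bibitem{MWZ}
A.~Mehta, B.~Waggoner, and M.~Zadimoghaddam.
Online stochastic matching with unequal probabilities.
In \emph{SODA}, 2015.

\bibitem{Udw}
R.~Udwani.
Online matching with arbitrary stochastic rewards.
arXiv:2611.03598, 2026.

\bibitem{DiMa}
B.~Zhang et al.
DiMa: Understanding the hardness of online matching problems via diffusion models.
In \emph{ICML}, 2025. The bound $0.594$ is quoted from~\cite{Udw}.

\bibitem{RL}
Q.~Zhang, A.~Shen, B.~Zhang, H.~Jiang, and B.~Du.
Online matching with stochastic rewards: Provable better bound via adversarial reinforcement learning.
In \emph{ICML}, 2024.

\end{thebibliography}

\end{document}
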